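# Exact universal relations and response tails for two-dimensional Fermi gases with arbitrary spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive universal relations for $N$ fermions in two dimensions with zero-range $s$-wave interactions, any number of internal states, and any smooth spin-orbit coupling linear in momentum. The derivation starts from the self-adjoint $N$-body Hamiltonian. It does not restrict the center-of-mass momentum or angular momentum of a pair, and it bounds the contributions of three or more atoms instead of dropping them. We obtain the adiabatic energy relations, the momentum distribution through order $1/q^5$, the pair correlation function and the pressure relation. Our main result is the high-frequency tail of the response to any smooth spin-dependent potential, with a proven power-law remainder. The tail falls as $\omega^{-2}$, $\omega^{-2}/\ln^2\omega$ or $\omega^{-3}$, depending on how the probe acts on a colliding pair. In the last case its coefficient is the contact weighted by the squared covariant derivative of the probe. A Rashba gas therefore has a spin-flip tail $\lambda^2C/\pi\omega^3$ at zero wave vector and an optical conductivity tail $2\lambda^4C/V\omega^4$. Without spin-orbit coupling, both tails are forbidden by conservation laws.

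## I. INTRODUCTION

Few exact statements are available for strongly interacting quantum matter. Ultracold Fermi gases are an exception, because the range of the interatomic force is far below every other length. Tan showed that one quantity, the contact, then controls the momentum tail, the adiabatic change of the energy and the pressure [1,2]. These relations extend to two dimensions (2D) [3], to radio-frequency (rf) spectra with final-state interactions [4], and to current and spin responses [5,6]. Several have been tested experimentally [7].

Synthetic spin-orbit (SO) coupling [8] changes the short-range wave function [9], so the relations have to be reexamined. In three dimensions (3D), Peng *et al.* treated isotropic coupling [10]. Jie, Qi and Zhang [11] and Zhang and Sun [12] found a spin-dependent $1/q^5$ momentum tail near an $s$-wave resonance. Later work addressed hybridized $s$ and $p$ waves [13] and trapped gases at finite temperature [14].

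For 2D, Zhang, Peng and Jiang [15] derived relations for spin-half atoms with Rashba coupling. They solved the two-body problem at zero center-of-mass (c.m.) momentum and zero total angular momentum, to first order in the coupling. They then used that solution for every pair in the gas and neglected configurations with three nearby atoms. Pairs in a gas are not confined to this subspace. Moreover, the known rf tails involve a third internal state. They do not describe a probe acting within the two SO-coupled states, whose effect on a singlet pair vanishes at leading order.

In this article we remove these restrictions for zero-range $s$-wave interactions. The results hold for every $N$ and at any coupling strength, including position-dependent couplings. We also determine the response tail of an arbitrary spin-dependent potential, Eqs. (22) and (23). To our knowledge, the SO-induced law (23) is new, and the other relations have not been proved for the SO-coupled $N$-body problem. We build on the Hamiltonian of Dell'Antonio, Figari and Teta [16], which without SO coupling is known to be a limit of short-range models [17]. We do not treat 3D or the $p$-wave contacts of Ref. [15], whose $1/r$ singularity is not normalizable at zero range.

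Section II establishes the short-range structure of the wave function. Section III derives the universal relations, and Sec. IV specializes them to spin-half atoms with Rashba coupling. Section V concludes. Two appendices contain the technical proofs.

## II. UNIVERSAL SHORT-RANGE BEHAVIOR OF MANY-BODY WAVE FUNCTIONS

### A. Model and contact

We set $\hbar=M=1$ and place $N$ fermions in a periodic square box of area $V$. A single atom is described by

$$
h=\tfrac12\mathbf k^2+\tfrac12\{k_a,A_a(\mathbf r)\}+Z(\mathbf r).\tag{1}
$$

Here $A_x$, $A_y$ and $Z$ are smooth Hermitian spin matrices, and the index $a=x,y$ is summed. We write $\sum_ih_i=T+W$ with $T=\sum_i\mathbf k_i^2/2$. Except in the pressure relation, $W$ may also include smooth pair potentials acting in any partial wave.

For a pair $p=(i,j)$, let $\mathbf r=\mathbf r_i-\mathbf r_j$. Let $\mathbf X$ collect its c.m. position $\mathbf R$ and the positions of the other atoms. With $\mathbf K=\mathbf k_i+\mathbf k_j$ and $\mathbf k=(\mathbf k_i-\mathbf k_j)/2$, we have $T=T_p+k^2$, where $T_p$ acts on $\mathbf X$.

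The interaction is specified by two matrices. The projector $\Pi$ selects the interacting channels among the antisymmetric two-spin states. The Hermitian matrix $L=\Pi L\Pi$ has the logarithms of the scattering lengths as its eigenvalues in those channels. As $r\to0$,

$$
\Psi=-\frac1{2\pi}\Big(\ln\frac r2+\gamma\Big)\xi_p(\mathbf X)+\rho_p(\mathbf X)+o(1),\tag{2}
$$

where $\gamma$ is Euler's constant, and we impose

$$
\Pi\xi=\xi,\qquad m\equiv\Pi\rho-\frac{L\xi}{2\pi}=0 .\tag{3}
$$

We call $\xi=(\xi_p)$ the amplitude and $m$ the mismatch. The regular value in the noninteracting channels is $\beta=(1-\Pi)\rho$.

Norms and inner products of amplitudes include the sum over pairs. The contact and its density are

$$
C=\|\xi\|^2=\sum_p\int d\mathbf X\,|\xi_p|^2=\int d\mathbf R\,\mathcal C(\mathbf R).\tag{4}
$$

Expectation values $\langle\xi,F\xi\rangle$ of two-spin matrices $F$ define a contact matrix, as in Ref. [18]. In the notation of Ref. [15], $C=C_a^{(0)}/4\pi$.

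### B. The $N$-body Hamiltonian

For $\mu\ge1$ define $\|\phi\|_{t,\mu}=\|(T+\mu)^{t/2}\phi\|$, with $T_p$ in place of $T$ for amplitudes. The corresponding Sobolev spaces are $H^t$, and we omit $\mu$ when it is fixed. Constants $c$ may depend on $N$, $V$, the fields, $L$, the probe and the exponents, but not on the state. Momentum integrals mean $V^{-1}\sum$, and hats denote Fourier coefficients. All operators below commute with permutations, so antisymmetry is preserved.

Let $\tau=(\tau_p)$ restrict a function to $\mathbf r=0$ for each pair, so that $\tau^\dagger\xi=\sum_p\delta(\mathbf r)\xi_p$. Put $\mathcal R_z=(T-z)^{-1}$ and $G_z=\mathcal R_z\tau^\dagger$. An omitted subscript means $z=-\mu$. Since $\int_{\mathbf k}(T+\mu)^{-1-t}\le c(T_p+\mu)^{-t}$ for $t>0$,

$$
\|\tau\phi\|_{t,\mu}\le c\|\phi\|_{1+t,\mu},\qquad \|G\xi\|_{1-t,\mu}\le c\|\xi\|_{-t,\mu}.\tag{5}
$$

Interference between different pairs is controlled by an overlap inequality, proved in Appendix A. For $p\ne p'$ and $s,s'<1$,

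$$
\int|\hat\xi_p|\,|\hat\xi'_{p'}|\,(T+\mu)^{(s+s')/2-1}\le c\|\xi\|_{s,\mu}\|\xi'\|_{s',\mu},\tag{6}
$$

where the integral runs over all $N$ momenta. Let $X_z$ have entries $\tau_p\mathcal R_z\tau_{p'}^\dagger$ for $p\ne p'$ and zero on the diagonal. Taking $s'=-s$ shows that $X$ is bounded on $H^s$ for $|s|<1$, uniformly in $\mu$.

For its own pair, $G_z$ is the function $K_0(\kappa r)/2\pi$ plus its periodic images, with $\kappa=(T_p-z)^{1/2}$. Its regular value at $r=0$ is $-D_z$, where for $\operatorname{Re}\kappa\ge1$

$$
D_z=\frac1{4\pi}\ln(T_p-z)+O\big(e^{-\sqrt V\operatorname{Re}\kappa/2}\big).\tag{7}
$$

Let $\mathcal V$ be the class of functions $\Psi=\phi+G\xi$ with $\phi\in H^{1+s}$ and $\xi\in H^s$ for some $0<s<1$. For these, Appendix A shows that Eq. (2) holds in the $L^2(d\mathbf X)$ norm, with

$$
\rho=\tau\phi+(X-D)\xi,\qquad \|o(1)\|\le c\,r^s\big(\|\phi\|_{1+s}+\|\xi\|_s\big).\tag{8}
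$$

We define the Hamiltonian $H$ by the energy form

$$
Q[\Psi]=\|\phi\|_{1,\mu}^2+\langle\xi,\Theta\xi\rangle-\mu\|\Psi\|^2+\langle\Psi,W\Psi\rangle,\qquad \Theta=D+\frac L{2\pi}-\Pi X\Pi ,\tag{9}
$$

on all $\Psi=\phi+G\xi$ with $\phi\in H^1$, $\xi=\Pi\xi$ and $\langle\xi,D\xi\rangle<\infty$. Although $W\Psi$ need not be square integrable, $\langle\Psi,W\Psi\rangle$ is finite because $\Psi\in H^{1/2}$. Appendix A proves the following facts.

(i) $Q$ is closed, bounded below and independent of $\mu$. There is a $\mu_0$ with $H+\mu_0\ge1$ such that, for $\mu\ge\mu_0$ and $0\le t<1$,

$$
\|\xi\|+\mu^{(1-t)/2}\|\Psi\|_{t,\mu}\le c\|(H+\mu)^{1/2}\Psi\|,\qquad \|(H+\mu_0)^{t/2}f\|\le c\|f\|_t .\tag{10}
$$

The spectrum is discrete, and Gibbs states exist with all energy moments finite.

(ii) Suppose $e\in\mathcal V$ has amplitude $\xi_e=\Pi\xi_e$ and mismatch $m_e$. For any $\Psi'$ of finite energy, with amplitude $\xi'$,

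$$
Q[\Psi',e]=\langle\Psi',(T+W)e-\tau^\dagger\xi_e\rangle-\langle\xi',m_e\rangle .\tag{11}
$$

(iii) The domain of $H$ consists of those $\Psi\in\mathcal V$ that obey Eq. (3) and for which $H\Psi=(T+W)\Psi-\tau^\dagger\xi$ is square integrable. For every $s<1$,

$$
\|\phi\|_{1+s}+\|\xi\|_s+\|\rho\|_s\le c\|(H+\mu_0)\Psi\|.\tag{12}
$$

Thus the boundary condition (3), which contains neither $A_a$ nor $\mathbf K$, defines the dynamics completely. Zero-range $s$-wave interactions need no additional scattering parameter.

### C. The spin-orbit admixture

Consider an operator $B=\sum_iB_a(\mathbf r_i)k_{ia}+B_0$, where $B_a$ and $B_0$ are smooth matrix functions. Let $\Delta B_a=B_a^{(i)}(\mathbf R)-B_a^{(j)}(\mathbf R)$ be the difference of its coefficient on the two spins of a pair. For $\Psi$ in the domain of $H$ and any $s<1$,

$$
B\Psi=J[\Delta B\,\xi]+f,\qquad J[\zeta]\equiv\sum_pk_a\mathcal R\,\tau_p^\dagger\zeta_{pa},\qquad\|f\|_s\le c\|(H+\mu_0)\Psi\|.\tag{13}
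$$

To see this, note first that $B\phi$ and $B_0G\xi$ lie in $H^s$. In the term $B\mathcal R\tau_p^\dagger\xi_p$, write $\mathbf k_{i,j}=\mathbf K/2\pm\mathbf k$. The operator $\mathbf K$ and the momenta of the other atoms commute through to $\xi_p$, so they give terms in $H^s$ by Eq. (5). What remains is $[B_a(\mathbf r_i)-B_a(\mathbf r_j)]k_a\mathcal R\tau_p^\dagger\xi_p$.

For a smooth function $b$, the commutator $[b,\mathcal R]=\mathcal R[T,b]\mathcal R$ gains three derivatives, so $[b,k_a\mathcal R]$ gains two. Since $\tau^\dagger\xi\in H^{s-2}$, moving the coefficient onto the delta function costs another term in $H^s$. This proves Eq. (13).

From now on we assume

$$\mathcal M\equiv\langle(H+\mu_0)^3\rangle<\infty .$$

This includes eigenstates, Gibbs states and nonstationary states. Then $H\Psi\in H^s$ by Eq. (10). Applying Eq. (13) to $\phi=\mathcal R[(H+\mu)\Psi-W\Psi]$ gives

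$$
\Psi=G\xi-\mathcal R\,J[\Delta A\,\xi]+\chi,\qquad\|\chi\|_{2+s}\le c\,\mathcal M^{1/2}.\tag{14}
$$

The second term is the $r\ln r$ admixture found in Ref. [15] for one two-body subspace. Equation (14) establishes it for the full $N$-body state. All error bounds below are linear in $\mathcal M$, so they also hold for mixtures.

## III. UNIVERSAL RELATIONS IN THE PRESENCE OF ARBITRARY SO COUPLING

### A. Adiabatic energy relations

The domain of $Q$ does not depend on $L$ or $W$, and $Q$ is affine in both. By Eq. (10), a variation obeys $|\delta Q[\Psi]|\le c\|(H+\mu_0)^{1/2}\Psi\|^2$. The Hamiltonians therefore form an analytic family of type (B) [19], and along each analytic eigenvalue branch

$$
\delta E=\frac1{2\pi}\langle\xi,\delta L\,\xi\rangle+\langle\delta W\rangle .\tag{15}
$$

The same bound justifies differentiating the partition function term by term. Hence Eq. (15) also holds for the free energy, with thermal averages. For a single channel with $L=\Pi\ln a_0$, it gives $\partial E/\partial\ln a_0=C/2\pi$, as in the absence of SO coupling [3].

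### B. Tail of the momentum distribution at large $q$

The spin matrix $n(\mathbf q)$ is defined by $\langle\sum_iF(\mathbf k_i)\rangle=\int_{\mathbf q}\operatorname{tr}F(\mathbf q)n(\mathbf q)$. Take a smooth matrix function $F$ with compact support away from the origin, and consider $\langle\Psi,F(\mathbf k_1/\Lambda)\Psi\rangle$ at large $\Lambda$. Fix $1/2<s<1$ and set $\mathcal M=1$.

Write $\Psi-\chi=\sum_p\Psi_p$ using Eq. (14). Then $|\hat\Psi_p|\le c\,g_p/(T+\mu)$, where $g_p=|\hat\xi_p|+\sum_a|\widehat{\Delta A_a\xi_p}|$ belongs to $H^s$. On the support of $F$ we have $T\ge c\Lambda^2$. Three kinds of terms are small:

- Terms containing $\chi$ are $O(\Lambda^{-3-s})$, because on this support $\Psi_p$ has norm $O(\Lambda^{-1})$ and $\chi$ has norm $O(\Lambda^{-2-s})$.
- Cross terms between different pairs are $O(\Lambda^{-2-2s})$. This follows from Eq. (6) and $(T+\mu)^{-2}\le c\Lambda^{-2-2s}(T+\mu)^{s-1}$.
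- If atom 1 is not in the pair, then $T_p\ge c\Lambda^2$, and the diagonal term is $O(\Lambda^{-2-2s})$.

For a pair $(1,j)$, put $\mathbf k_1=\mathbf q$ and $x=(T_p+\mu)/\Lambda^2$. At small $x$,

$$
\hat\Psi_p=\frac1{q^2}\Big[\hat\xi_p+\frac{q_a}{q^2}\big(K_a\hat\xi_p-\widehat{\Delta A_a\xi_p}\big)\Big]+O\Big(\frac{x\,g_p}{\Lambda^2}\Big).\tag{16}
$$

Squaring, keeping terms through $1/q^5$ and integrating over $\mathbf q$ leaves an error of at most $c\Lambda^{-2}x^sg_p^2$. This bound also holds when $x$ is not small, since the exact and expanded expressions are then each at most $c\Lambda^{-2}x^{1/2}g_p^2$. Its integral is $O(\Lambda^{-2-2s})$. By Poisson summation, replacing the sum over $\mathbf q$ by an integral costs less than any power of $1/\Lambda$.

We conclude that, for every $\delta>0$,

$$
\Big\langle\sum_iF(\mathbf k_i/\Lambda)\Big\rangle=\int\frac{d^2q}{(2\pi)^2}\operatorname{tr}\big[F(\mathbf q/\Lambda)\,n_\infty(\mathbf q)\big]+O(\mathcal M\Lambda^{-4+\delta}),\tag{17}
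$$

$$
n_\infty(\mathbf q)=N(N-1)\operatorname{Tr}'\Big[\frac{|\xi_{12}\rangle\langle\xi_{12}|}{q^4}+\frac{q_a}{q^6}\big\{K_a-\Delta A_a,\,|\xi_{12}\rangle\langle\xi_{12}|\big\}\Big].\tag{18}
$$

Here $\operatorname{Tr}'$ integrates over $\mathbf X$ and traces out all spins except the first. The two terms contribute at orders $\Lambda^{-2}$ and $\Lambda^{-3}$, so both are resolved.

### C. The high-frequency tail of rf and Raman spectroscopy

A weak rf, Raman or Bragg field couples to $O=\sum_iO(\mathbf r_i)$, where $O(\mathbf r)$ is a smooth spin matrix that need not be Hermitian. For an eigenstate or a Gibbs state with weights $w_n$, the golden-rule rate is $2\pi\gamma_{rf}^2S(\omega)$. Here $\gamma_{rf}$ is the drive strength and

$$
S(\omega)=\sum_{n,n'}w_n|\langle n'|O|n\rangle|^2\delta(\omega-E_{n'}+E_n).\tag{19}
$$

The final states are exact eigenstates of the interacting $H$.

Let $\Phi=O\Psi$. Since $[O,\mathcal R]$ gains three derivatives, $\Phi\in\mathcal V$. By Eq. (2), its amplitude is $\eta=O_c\xi$ and its regular value is $O_c\rho$, where $O_c$ is $O$ evaluated at $\mathbf r=0$. The part of $O_c$ acting on other atoms commutes with $\Pi$ and $L$. Violations of Eq. (3) therefore involve only $O_2=O^{(i)}(\mathbf R)+O^{(j)}(\mathbf R)$. Define

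$$
\eta_\perp=(1-\Pi)O_2\xi,\qquad b=\Pi[O_2,L]\xi+2\pi\,\Pi O_2\beta,\qquad\zeta_a=-i\,\Delta(\nabla_aO)\,\xi,\tag{20}
$$

where $\nabla_aO=\partial_aO+i[A_a,O]$ is the covariant derivative. Then $(1-\Pi)\eta=\eta_\perp$, and the mismatch of $\Phi$ is $b/2\pi$.

The commutator $[T+W,O]$ is of first order, with leading coefficient $-i\nabla_aO$. Equation (13) gives

$$
(T+W)\Phi-\tau^\dagger\eta=OH\Psi+[T+W,O]\Psi=J[\zeta]+f_O .\tag{21}
$$

The $H^s$ norms of $\eta_\perp$, $b$, $\zeta_a$ and $f_O$ are all at most $c\mathcal M^{1/2}$.

Appendix B solves this equation at large complex frequency and converts the solution into spectral weight. **For every probe**, as $\Omega\to\infty$,

$$
\begin{aligned}
\int_\Omega^\infty S\,d\omega&=\int_\Omega^\infty S_2\,d\omega+O(\Omega^{-11/10}),\\
S_2(\omega)&=\frac{\|\eta_\perp\|^2}{4\pi\omega^2}+\frac1{\pi\omega^2}\Big\langle b,\frac1{(\ln\omega+2L)^2+\pi^2}\,b\Big\rangle .
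\end{aligned}\tag{22}
$$

**If $\eta_\perp=b=0$**, then

$$
\begin{aligned}
\int_\Omega^\infty S\,d\omega&=\int_\Omega^\infty S_3\,d\omega+O(\Omega^{-21/10}),\\
S_3(\omega)&=\frac{\|\zeta_x\|^2+\|\zeta_y\|^2}{8\pi\omega^3}.
\end{aligned}\tag{23}
$$

The coefficients are averaged with the weights $w_n$. We state the results for integrated weights because the spectrum in a box is discrete. Subtracting two values of $\Omega$ gives the weight in a frequency window.

The three terms correspond to three actions of the probe on a colliding pair. It can move the pair to a noninteracting channel, change its boundary condition, or preserve the channel while acting differently on the two momenta.

When $\eta_\perp=0$, the state $\Phi$ has finite energy. Equation (11) with $\Psi'=e=\Phi$ then gives the exact clock-shift sum rule

$$
\int\omega S(\omega)\,d\omega=\big\langle O^\dagger[T+W,O]\big\rangle-\frac{\langle\eta,b\rangle}{2\pi}.\tag{24}
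$$

As a check, take $O=|3\rangle\langle\downarrow|$ with state 3 initially empty. If state 3 does not interact, then $S_2=C/4\pi\omega^2$, which is the $s$-wave result of Ref. [15]. If the $\uparrow3$ channel has scattering length $a_0'$, then

$$
S_2=\frac{C\ln^2(a_0'/a_0)}{\pi\omega^2[\ln^2(\omega a_0'^2)+\pi^2]}.
$$

Langmack *et al.* obtained this formula without SO coupling from the operator product expansion [4]. Equation (22) proves that it holds at any coupling strength.

### D. Pair correlation function at short distances

Let $G_2(\mathbf r)=N(N-1)\int d\mathbf X\,|\Psi|^2$. We insert Eqs. (2), (3), (8) and (12), and use that $\beta$ is orthogonal to the interacting channels. For every $\delta>0$,

$$
G_2(\mathbf r)=\frac1{2\pi^2}\Big\|\Big(\ln\frac r2+\gamma-L\Big)\xi\Big\|^2+2\|\beta\|^2+O(\mathcal M r^{1-\delta}).\tag{25}
$$

This holds in every direction of $\mathbf r$. SO coupling affects these terms only through the values of $\xi$ and $\beta$.

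### E. Pressure relation

Take $A_a$ and $Z$ uniform, with no additional pair potential. Enlarging the side of the box by a factor $t$ and rescaling coordinates gives

$$
E(t^2V;A,Z,L)=t^{-2}E(V;tA,t^2Z,L-\Pi\ln t).
$$

We differentiate at $t=1$ and use Eq. (15). The pressure $P=-\partial E/\partial V$ satisfies

$$
PV=E+\frac C{4\pi}-\Big\langle\sum_i\Big(\tfrac12A_ak_{ia}+Z\Big)\Big\rangle .\tag{26}
$$

Its thermal average gives the pressure of a Gibbs state.

## IV. UNIVERSAL RELATIONS FOR SPIN-HALF GASES WITH RASHBA SO COUPLING

For two internal states, $\Pi$ projects on the singlet $|S\rangle$, $L=\Pi\ln a_0$ and $\beta=0$. Let an overbar denote the traceless part of a matrix. For any matrix $B$,

$$
(B^{(1)}+B^{(2)})|S\rangle=(\operatorname{tr}B)|S\rangle,\qquad\Delta B|S\rangle=2\bar B^{(1)}|S\rangle .
$$

With $\mathbf C_K=\langle\xi,\mathbf K\xi\rangle$, Eq. (18) becomes

$$
n_\infty(\mathbf q)=\frac C{q^4}+\frac{2\,\mathbf q\cdot\mathbf C_K}{q^6}-\frac{4q_a}{q^6}\int d\mathbf R\,\mathcal C(\mathbf R)\bar A_a(\mathbf R).\tag{27}
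$$

For uniform coupling this has the form found in 3D [11,12]. The $\mathbf C_K$ term is absent at zero c.m. momentum.

The first singlet identity shows that $\eta_\perp=b=0$ for every probe acting within the two states. Equation (23) therefore always applies, and it reads

$$
S_3(\omega)=\frac1{4\pi\omega^3}\int d\mathbf R\,\mathcal C(\mathbf R)\operatorname{tr}\big[(\nabla_a\bar O)^\dagger(\nabla_a\bar O)\big].\tag{28}
$$

This expression is invariant under local spin rotations, consistent with the description of SO coupling as an SU(2) gauge field [20]. For $A_a=0$ and $O=e^{i\mathbf q\cdot\mathbf r}\sigma_z$, it gives $q^2C/2\pi\omega^3$. That is the 2D counterpart of the spin-conductivity tail of Ref. [6].

The model of Ref. [15] has $A_x=-\lambda\sigma_y$, $A_y=\lambda\sigma_x$ and $Z=\lambda^2/2$. Uniform probes then have a nonzero covariant derivative, and

$$
S_3=\frac{\lambda^2C}{\pi\omega^3}\times
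\begin{cases}1,&O=|\uparrow\rangle\langle\downarrow|,\\ 2,&O=\sigma_x\ \text{or}\ \sigma_y,\\ 4,&O=\sigma_z .\end{cases}\tag{29}
$$

These coefficients are exact in $\lambda$, and a uniform Zeeman field changes only the value of $C$. They allow the contact to be measured without a third state.

The last entry can be checked on a single pair at rest. Its triplet admixture has magnitude $2\lambda\sqrt C/k^3$ and zero spin projection along an in-plane axis. The probe $\sigma_z^{(1)}+\sigma_z^{(2)}$ doubles this magnitude. Multiplying its square by the density of states $1/4\pi$ at $k^2=\omega$ gives $4\lambda^2C/\pi\omega^3$.

For uniform fields the current is $\sum_i(k_{ia}+A_a)$. The total momentum is conserved, so the response at nonzero frequency is that of $O=A_a$. Its covariant derivative is given by the field strength $F_{xy}=i[A_x,A_y]$. The Kubo formula and Eq. (28) yield, in the integrated sense of Eq. (23),

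$$
\operatorname{Re}\sigma_{xx}(\omega)\to\frac{C\operatorname{tr}F_{xy}^2}{4V\omega^4}=\frac{2\lambda^4C}{V\omega^4},\tag{30}
$$

where the last equality is for Rashba coupling. Interaction-induced absorption and spin-mode damping have been calculated perturbatively for Rashba electrons [21]. Equations (29) and (30) hold at any scattering length and temperature.

Finally, Eq. (26) becomes

$$
PV=E+\frac C{4\pi}-\frac\lambda2\frac{\partial E}{\partial\lambda}.\tag{31}
$$

The last term is missing from the pressure relation of Ref. [15]; its 3D analog appears in Ref. [12]. It is required even for one atom, where $C=0$ and $E=(k\pm\lambda)^2/2$ with $k\propto V^{-1/2}$. Direct differentiation gives $PV=k(k\pm\lambda)/2$, which agrees with Eq. (31) and in general differs from $E$.

## V. CONCLUSIONS

We have proved universal relations for 2D Fermi gases with zero-range $s$-wave interactions and arbitrary linear SO coupling. They hold for every particle number, with no restriction on the motion of pairs. Configurations of three or more atoms are included, and the overlap inequality (6) shows that their interference enters only the remainders of the asymptotic relations.

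The response to any smooth spin-dependent potential is governed by Eqs. (22) and (23). For spin-half atoms the leading tail is Eq. (28), which gives spin-flip and conductivity tails that exist only with SO coupling.

The error constants depend on $N$ and $V$, so we have not established uniformity in the thermodynamic limit. The remainder exponents in Eqs. (22) and (23) are not expected to be optimal. For real atoms, the tails apply below the energy scales set by the interaction range and the transverse confinement.

## APPENDIX A: CONSTRUCTION AND REGULARITY OF THE MANY-BODY WAVE FUNCTIONS

*Overlap inequality.* We use a weighted Schur test. The unweighted inequality is the standard ingredient of the construction in Refs. [16,17].

For the pairs $(1,2)$ and $(1,3)$, fix $\mathbf Q=\mathbf k_1+\mathbf k_2+\mathbf k_3$ and all other momenta. Set $\mathbf l=\mathbf k_3-\mathbf Q/3$ and $\mathbf l'=\mathbf k_2-\mathbf Q/3$. For disjoint pairs, fix both total momenta and all other momenta, and let $\mathbf l$ and $\mathbf l'$ be the relative momenta of $p'$ and $p$.

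In both cases $\hat\xi_p$ depends only on $\mathbf l$, and $\hat\xi'_{p'}$ only on $\mathbf l'$. Let $E_0\ge1$ be $\mu$ plus the kinetic energy of the fixed variables, and put $x=E_0+l^2$ and $x'=E_0+l'^2$. Then $T_p+\mu$, $T_{p'}+\mu$ and $T+\mu$ are comparable to $x$, $x'$ and $x+x'$. We must therefore bound the kernel

$$
\mathcal K=(x+x')^{(s+s')/2-1}x^{-s/2}x'^{-s'/2}.
$$

Splitting the integral at $x'=x$ gives $\int_{\mathbf l'}\mathcal K\,x'^{-1/2}\le c\,x^{-1/2}$. The lower part requires $s'<1$ and the upper part $s<1$. Lattice sums are bounded by constant multiples of the integrals because $E_0\ge1$. The same estimate holds with the variables exchanged, so Schur's test proves Eq. (6).

*Short-distance expansion.* We use $|e^{i\mathbf k\cdot\mathbf r}-1|\le2(kr)^s$ and treat the three parts of $\Psi$ separately.

- For $\phi$, the Cauchy-Schwarz inequality and $\int_{\mathbf k}|e^{i\mathbf k\cdot\mathbf r}-1|^2(1+k^2)^{-1-s}\le cr^{2s}$ give a change of at most $cr^s\|\phi\|_{1+s}$.
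- For the other pairs, Eq. (6) with exponents $(0,s)$ gives at most $cr^s\|\xi\|_s$.
- For the pair itself, $|K_0(x)+\ln(x/2)+\gamma|\le cx^s$ for all $x>0$, and the images change by $O(r)$.

Together these prove Eq. (8).

*Fact (i).* The decomposition $\Psi=\phi+G\xi$ is unique. Indeed, if $\xi\neq0$, the diagonal terms of $\|G\xi\|_1^2$ diverge logarithmically, while the cross terms are bounded by Eq. (6). Independence of $\mu$ follows by substituting

$$
G_{-\mu}-G_{-\mu'}=(\mu'-\mu)\mathcal R_{-\mu'}G_{-\mu},\qquad\Theta_{-\mu'}-\Theta_{-\mu}=(\mu'-\mu)\Pi G_{-\mu'}^\dagger G_{-\mu}\Pi
$$

into Eq. (9).

Since $L$ and $X$ are bounded, $D/2\le\Theta\le2D$ for large $\mu$. Equation (5) gives

$$
\|\Psi\|_{t,\mu}^2\le c\mu^{t-1}\big(\|\phi\|_{1,\mu}^2+\|\xi\|^2\big),\qquad t<1 .
$$

Also $|\langle\Psi,W\Psi\rangle|\le c\|\Psi\|_{1/2,\mu}^2$. Hence, for $\mu\ge\mu_0$, the form $Q+\mu\|\Psi\|^2$ is uniformly equivalent to the complete squared norm $\|\phi\|_{1,\mu}^2+\langle\xi,D\xi\rangle$. This proves closedness and the first bound in Eq. (10).

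The second bound holds at $t=1$, because a function in $H^1$ has $\xi=0$. It follows for smaller $t$ by interpolation. Finally, $H+\mu_0\ge c(T+\mu_0)^{1/2}$, and the min-max principle gives the statements about the spectrum and Gibbs states.

*Fact (ii).* Write $e=\phi_e+G\xi_e$ and $\Psi'=\phi'+G\xi'$. Then

$$
\langle\phi',(T+\mu)\phi_e\rangle=\langle\Psi',(T+\mu)\phi_e\rangle-\langle\xi',\tau\phi_e\rangle .
$$

Inserting this in Eq. (9), with $(T+\mu)\phi_e=(T+\mu)e-\tau^\dagger\xi_e$ and $m_e=\Pi\tau\phi_e-\Theta\xi_e$, gives Eq. (11).

*Fact (iii).* Sufficiency follows from Eq. (11). Conversely, let $f=(H+\mu)\Psi$ be square integrable. Varying $\phi'$ and $\xi'$ separately in Eq. (9) gives

$$
\phi=\mathcal R(f-W\Psi),\qquad\Theta\xi=\Pi\tau\phi .
$$

By Eq. (10), $\Psi\in H^s$. Therefore $\phi\in H^{1+s}$ and $\tau\phi\in H^s$.

The operator $(D+L/2\pi)^{-1}\Pi X$ has norm $O(1/\ln\mu)$ on both $L^2$ and $H^s$. For $\mu$ large, depending on $s$, the Neumann series for $\xi$ converges in both spaces, so $\xi\in H^s$. The second equation above is then the condition $m=0$. The bound on $\rho$ follows from Eq. (8), using a slightly larger $s$ to absorb the logarithm in $D$.

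## APPENDIX B: PROOF OF THE HIGH-FREQUENCY TAILS

Take a pure state, set $\mathcal M=1$ by homogeneity, and fix $s=4/5$. Let $\nu$ be the spectral measure of $H$ in $\Phi=O\Psi$, multiplied by $E^2$. We consider

$$
z=\omega+iy,\qquad\Omega/2\le\omega\le4\Omega,\qquad y=\Omega/\theta,\qquad\theta=1\ \text{or}\ \Omega^{1/5}.
$$

For large $\Omega$ and $E\ge-\mu_0$, we have $|E-z|\ge c(E+\Omega)/\theta$. The image terms in Eq. (7) are smaller than any power of $1/\Omega$, because $\operatorname{Re}\kappa\ge c\sqrt\Omega/\theta$.

Define $\Phi_z=\Phi+z(H-z)^{-1}\Phi$. The smoothed density of $\nu$ is

$$
\bar\nu(\omega)\equiv\frac y\pi\int\frac{d\nu(E)}{|E-z|^2}=\frac y\pi\|\Phi_z\|^2 .\tag{B1}
$$

By fact (iii) and Eq. (21), $\Phi_z$ has the same $\eta_\perp$ and mismatch as $\Phi$. With $\eta_z$ its amplitude, it solves

$$
(T+W-z)\Phi_z-\tau^\dagger\eta_z=J[\zeta]+f_O .
$$

### 1. Error of an approximate solution

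Suppose $e\in\mathcal V$ has $\xi_e=\Pi\xi_e$, mismatch $m'$, and $(T+W-z)e-\tau^\dagger\xi_e=f'$. Insert $\Psi'=(H-\bar z)^{-1}e$ in Eq. (11). This gives $\|e\|^2=\langle\Psi',f'\rangle-\langle\xi',m'\rangle$.

We have $\|(H+\Omega)^{1/2}\Psi'\|\le c\theta\Omega^{-1/2}\|e\|$. Equation (10) with $\mu=\Omega$ then yields

$$
\|e\|\le c\theta\big(\Omega^{-1/2}\|m'\|+\Omega^{-3/4}\|f'\|_{-1/2,\Omega}\big).\tag{B2}
$$

We also need two elementary bounds:

$$
\|Wf\|_{-1/2,\Omega}\le c\|f\|_{1/2,\Omega},\qquad\|J[\zeta]\|_{-t,\Omega}\le c\,\Omega^{-t/2}\ln\Omega\quad(t>0).\tag{B3}
$$

The second follows by integrating $(k^2+1)^{-1}(k^2+\Omega)^{-t}$ over $\mathbf k$.

### 2. General probe

Choose the approximation $G_z\alpha$, with

$$
\alpha=\eta_\perp-2[\ln(-z)+2L]^{-1}b .
$$

Since $|\operatorname{Im}\ln(-z)|\ge\pi/2$, we have $\|\alpha\|_s\le c$. The difference $e=\Phi_z-G_z\alpha$ has its amplitude in the interacting channels, with

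$$
f'=J[\zeta]+f_O-WG_z\alpha,\qquad m'=\Big[D_z-\frac{\ln(-z)}{4\pi}\Big]\Pi\alpha-\Pi X_z\alpha .
$$

Equations (5) and (B3) give $\|f'\|_{-1/2,\Omega}\le c\theta\Omega^{-1/4}\ln\Omega$. For the mismatch we use

$$
|\ln(T_p-z)-\ln(-z)|\le c\theta(T_p/\Omega)^{s/2},\qquad|T-z|^{-1}\le c\theta\,\Omega^{-s/2}(T+1)^{s/2-1}.
$$

With Eq. (6), these give $\|m'\|\le c\theta\Omega^{-s/2}$. Therefore Eq. (B2) implies

$$
\sqrt y\,\|e\|\le c\theta^{3/2}\Omega^{-2/5}\le c\Omega^{-1/10}.
$$

It remains to evaluate $y\|G_z\alpha\|^2$. Cross terms between pairs are $O(\theta\Omega^{-s})$, by Eq. (6) and $|T-z|^{-2}\le c\theta^2\Omega^{-1-s}(T+1)^{s-1}$. Each diagonal term contains

$$
y\int_{\mathbf k}|T-z|^{-2}=-\operatorname{Im}D_z=\tfrac14+O\big(\theta^{-1}+(T_p/\Omega)^s\big).
$$

Using $\ln(-z)=\ln\omega-i\pi+O(\theta^{-1})$ in $\|\alpha\|^2$, we obtain

$$
\bar\nu(\omega)=\omega^2S_2(\omega)+O(\theta^{-1}+\Omega^{-1/10}).\tag{B4}
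$$

### 3. Probe with $\eta_\perp=b=0$

Now take $e=\Phi_z-\mathcal R_zJ[\zeta]-(H-z)^{-1}f_O$. Its residuals are

$$
f'=-W\mathcal R_zJ[\zeta],\qquad m'=-\Pi\tau\mathcal R_zJ[\zeta].
$$

Equation (B3) gives $\|f'\|_{-1/2,\Omega}\le c\theta\Omega^{-3/4}\ln\Omega$.

In $m'$, the contribution of each pair to its own trace vanishes exactly, because the summand is odd in $\mathbf k$ and absolutely summable. For different pairs,

$$
\frac{k}{(T+\mu)|T-z|}\le c\theta\,\Omega^{-(1+s)/2}(T+\mu)^{s/2-1},
$$

so Eq. (6) gives $\|m'\|\le c\theta\Omega^{-(1+s)/2}$. Hence $\sqrt{\Omega y}\,\|e\|\le c\Omega^{-1/10}$.

Splitting the spectrum of $H$ at $\Omega/4$ and using the second bound in Eq. (10), we find

$$
\|(H-z)^{-1}f_O\|\le c\big(\Omega^{-1}+\theta\Omega^{-1-s/2}\big).
$$

After multiplication by $\sqrt{\Omega y}$, this is $O(\theta^{-1/2})$.

We finally evaluate $\|\mathcal R_zJ[\zeta]\|^2$. Since $|T-z|^{-2}\le c\Omega^{-2}[1+\theta^2\Omega^{-s}(T+\mu)^s]$, Eq. (6) bounds the cross terms by $c\Omega^{-2}$. The diagonal terms contain

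$$
I_{aa'}=\int_{\mathbf k}\frac{k_ak_{a'}}{(T+\mu)^2|T-z|^2}.
$$

For $T_p>\Omega/8$ we have $|I_{aa'}|\le c\theta^2\Omega^{-2}$. The weight of $\zeta$ in this region is $O(\Omega^{-s})$, so it contributes $O(\Omega^{-2})$.

For $T_p\le\Omega/8$, the region $T\le\Omega/4$ contributes $O(\Omega^{-2}\ln\Omega)$. Elsewhere the summand varies on momentum scales of at least $c\sqrt\Omega/\theta$. The lattice sum there equals the integral up to $O(\theta^2\Omega^{-5/2})$. With $u=k^2$, the integral is

$$
\frac{\delta_{aa'}}{8\pi}\int_0^\infty\frac{u\,du}{(u+T_p+\mu)^2[(u+T_p-\omega)^2+y^2]}
=\frac{\delta_{aa'}}{8\omega y}\Big[1+O\Big(\frac{T_p+\mu}\Omega+\frac{\ln\Omega}\theta\Big)\Big].
$$

Integrating against $\zeta\in H^s$ and collecting the errors gives

$$
\bar\nu(\omega)=\omega^2S_3(\omega)+O(\Omega^{-11/10})\quad(\theta=\Omega^{1/5}),\qquad\bar\nu=O(\Omega^{-1}\ln\Omega)\quad(\theta=1).\tag{B5}
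$$

### 4. Removal of the smoothing

This step is a Tauberian argument in the spirit of Pleijel [22]. Put $\mathcal A=1$ and $S_*=S_2$ in the general case. Put $\mathcal A=1/\Omega$ and $S_*=S_3$ when $\eta_\perp=b=0$.

The estimates at $\theta=1$ give

$$
\int\frac{d\nu(E)}{E^2+\Omega^2}\le\frac{c\mathcal A\ln\Omega}\Omega .
$$

Now take $\theta=\Omega^{1/5}$, for which $\bar\nu\le c\mathcal A$. Since $\nu$ is positive, any interval of length $y$ inside $[\Omega/2,4\Omega]$ has measure at most $c\mathcal Ay$.

For $\Omega\le x\le2\Omega$, write $\int_\Omega^x\bar\nu\,d\omega=\int I(E)\,d\nu(E)$, where $I$ is the integrated Lorentzian. On $[\Omega/2,4\Omega]$, $I$ differs from the indicator of $[\Omega,x]$ by at most $cy/(y+d)$, with $d$ the distance to the nearer endpoint. Elsewhere $I\le cy\Omega/(E^2+\Omega^2)$. The total smoothing error is therefore $O(\mathcal Ay\ln\Omega)$. With Eqs. (B4) and (B5),

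$$
\nu([\Omega,x])=\int_\Omega^x\omega^2S_*\,d\omega+O(\mathcal A\Omega^{9/10}).
$$

We remove the factor $E^2$ by integration by parts and sum over the intervals $[2^j\Omega,2^{j+1}\Omega)$. Restoring $\mathcal M$ gives, for any state,

$$
\|\mathbf 1_{[\Omega,\infty)}(H)\,O\Psi\|^2=\int_\Omega^\infty S_*\,d\omega+O(\mathcal M\mathcal A\,\Omega^{-11/10}).\tag{B6}
$$

To obtain Eqs. (22) and (23), apply Eq. (B6) to each eigenstate with threshold $\Omega+E_n$. For $E_n\le\sqrt\Omega$, the shift changes the main term by a relative amount $O(\Omega^{-1/2})$. The remaining states have Gibbs weight, and weighted energy moments, smaller than any power of $1/\Omega$. Since $O$ is bounded, their contribution is negligible. This completes the proof.

## REFERENCES

[1] S. Tan, Ann. Phys. **323**, 2952, 2971 and 2987 (2008).

[2] E. Braaten and L. Platter, Phys. Rev. Lett. **100**, 205301 (2008).

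[3] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[4] C. Langmack, M. Barth, W. Zwerger, and E. Braaten, Phys. Rev. Lett. **108**, 060402 (2012).

[5] J. Hofmann, Phys. Rev. A **84**, 043603 (2011).

[6] T. Enss and R. Haussmann, Phys. Rev. Lett. **109**, 195303 (2012).

[7] J. T. Stewart, J. P. Gaebler, T. E. Drake, and D. S. Jin, Phys. Rev. Lett. **104**, 235301 (2010).

[8] P. Wang *et al.*, Phys. Rev. Lett. **109**, 095301 (2012); L. W. Cheuk *et al.*, *ibid.* **109**, 095302 (2012); L. Huang *et al.*, Nat. Phys. **12**, 540 (2016).

[9] P. Zhang, L. Zhang, and Y. Deng, Phys. Rev. A **86**, 053608 (2012).

[10] S.-G. Peng, C.-X. Zhang, S. Tan, and K. Jiang, Phys. Rev. Lett. **120**, 060408 (2018).

[11] J. Jie, R. Qi, and P. Zhang, arXiv:1801.08179.

[12] P. Zhang and N. Sun, arXiv:1801.07001.

[13] F. Qin and P. Zhang, arXiv:2005.04997.

[14] T. Wu *et al.*, arXiv:2610.38512.

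[15] C.-X. Zhang, S.-G. Peng, and K. Jiang, Phys. Rev. A **101**, 043616 (2020), arXiv:1907.11433. Comparisons refer to the July 2019 preprint.

[16] G. F. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincaré Phys. Théor. **60**, 253 (1994).

[17] J. Dimock and S. G. Rajeev, arXiv:math-ph/0403006; M. Griesemer and M. Hofacker, arXiv:2103.06834.

[18] S.-L. Zhang, M. He, and Q. Zhou, Phys. Rev. A **95**, 062702 (2017).

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chaps. VI and VII.

[20] I. V. Tokatly, Phys. Rev. Lett. **101**, 106601 (2008).

[21] A.-K. Farid and E. G. Mishchenko, Phys. Rev. Lett. **97**, 096604 (2006); S. Maiti and D. L. Maslov, *ibid.* **114**, 156803 (2015).

[22] Å. Pleijel, Israel J. Math. **1**, 166 (1963).
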